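\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\capm}{\operatorname{cap}_m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuity for complex Hessian equations]
{A geometric criterion for H\"older continuous solutions to complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compactly supported measures for which the complex $m$-Hessian equation, $1<m<n$, has a H\"older continuous solution in a strongly $m$-pseudoconvex domain in $\bC^n$. The condition is that, for some $\alpha>0$, balls of radius $r$ have mass $O(r^{2n-2m+\alpha})$ and tubes of width $\delta$ around pieces of complex hypersurfaces have mass $O(\delta^\alpha)$. The proof is a descending induction on $m$, based on the approximation in capacity of $m$-subharmonic functions by $(m+1)$-subharmonic ones.
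\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\bC^n$ be a smoothly bounded, strongly $m$-pseudoconvex domain, $1\le m\le n$. Given a finite positive Borel measure $\mu$ on $\Omega$ and a H\"older continuous function $\phi$ on $\partial\Omega$, we look for $u$ with
\begin{equation}
\label{heq}
\begin{cases}
u\in SH_m(\Omega)\cap C(\bar\Omega),\\
(dd^cu)^m\wedge\beta^{n-m}=\mu & \text{in } \Omega,\\
u=\phi & \text{on } \partial\Omega.
\end{cases}
\end{equation}
Here $SH_m$ stands for $m$-subharmonic functions, $d^c=i(\bar\partial-\partial)$ and $\beta=dd^c|z|^2$. We ask for which $\mu$ this problem has a H\"older continuous solution.

For $m=1$ and $\mu$ compactly supported the answer is classical: balls of radius $r$ must have mass $O(r^{2n-2+\alpha})$ for some $\alpha>0$. For the Monge-Amp\`ere equation, $m=n$, H\"older continuity for $L^p$ densities, $p>1$, was proved in \cite{GKZ}. On compact K\"ahler manifolds, Monge-Amp\`ere measures with H\"older continuous potentials were studied in \cite{DNS}, \cite{DDGKPZ}, and characterized through super-potentials in \cite{DN}. They include the measures obeying the classical condition above \cite{Hi} and the volume measures of sufficiently smooth generic submanifolds \cite{Vu}.

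For $1<m<n$, weak solutions were introduced by B\l ocki \cite{Bl}. Dinew and Ko\l odziej \cite{DK1} found continuous solutions for densities in $L^p$, $p>n/m$. Nguyen \cite{N} proved that these are H\"older continuous when $\phi\in C^{1,1}$ and the growth of the density near $\partial\Omega$ is restricted, and Charabati \cite{Ch} removed the growth restriction. For general measures, Benali and Zeriahi \cite{BZ} and Ko\l odziej and Nguyen \cite{KN} showed that it suffices to have a H\"older continuous subsolution. This leaves the problem of deciding from $\mu$ whether there is one.

We solve this problem by measuring two kinds of sets, balls and tubes. A {\em tube of width $\delta$} is a set
$$
T=\{z\in B(a,r): |f(z)|<\delta\},
$$
where $B(a,r)$ is any ball, $f$ is holomorphic in $B(a,2r)$, and $\nabla f=(\partial f/\partial z_j)_j$ satisfies $1\le|\nabla f|\le2$ there. We extend $\mu$ by zero to $\bC^n$ and consider the conditions that, for some $C,\alpha>0$,
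\begin{align}
\mu(B(a,r))&\le Cr^{2n-2m+\alpha} &&\text{for every ball } B(a,r), \tag{B}\label{B}\\
\mu(T)&\le C\delta^\alpha &&\text{for every tube $T$ of width $\delta$}. \tag{T}\label{T}
\end{align}

\begin{theorem}
\label{main}
Let $\Omega$ be a smoothly bounded, strongly $m$-pseudoconvex domain, $1<m<n$. Let $\mu$ be a finite positive Borel measure on $\Omega$ and let $\phi$ be H\"older continuous on $\partial\Omega$.
\begin{enumerate}
\item[(a)] If $\mu$ satisfies \eqref{B} and \eqref{T}, then \eqref{heq} has a solution which is H\"older continuous on $\bar\Omega$.
\item[(b)] If $\mu$ has compact support in $\Omega$ and \eqref{heq} has a H\"older continuous solution, then $\mu$ satisfies \eqref{B} and \eqref{T}.
\end{enumerate}
\end{theorem}

The two conditions are independent. The area measure of a piece of a complex hyperplane satisfies \eqref{B} but not \eqref{T}, and $|z|^{-2m}\beta^n$ near the origin satisfies \eqref{T} but not \eqref{B}. Note that \eqref{T} does not involve $m$. Thus the order of the equation enters only through the dimension $2n-2m$.

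The criterion is easy to apply to singular measures. Recall that a real submanifold $M\subset\bC^n$ is {\em generic} if $T_xM+iT_xM=\bC^n$ for all $x\in M$.

\begin{corollary}
\label{cor}
In the setting of Theorem~\ref{main}, let $\mu$ have compact support in $\Omega$. Then \eqref{heq} has a H\"older continuous solution in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu=g\vol_M$, where $M$ is a generic $C^1$ submanifold of real codimension $k<2m$, and $g\in L^p(M)$ has compact support, with $p>\frac{2n-k}{2m-k}$. Neither inequality can be relaxed.
\item[(b)] $\mu\le\mu_1\otimes\dots\otimes\mu_n$, where $\mu_j$ is a finite measure on $\bC$ giving mass $O(r^{s_j})$ to discs of radius $r$, with all $s_j>0$ and $\sum s_j>2n-2m$.
\item[(c)] $\mu$ satisfies \eqref{B}, and $\mu\le(dd^cv)^n$ for a H\"older continuous plurisubharmonic function $v$ in $\Omega$.
\end{enumerate}
\end{corollary}

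The exponent in (a) becomes $n/m$ when $k=0$. The H\"older exponents produced by our proof are small, and we do not try to optimize them.

As in \cite{GKZ} and \cite{N}, H\"older continuity follows from a stability estimate applied to $u$ and its regularization $\hat u_\delta$. The main work is to prove
\begin{equation}
\label{goal}
\int(\hat u_\delta-u)\,d\mu\le C\delta^\gamma
\end{equation}
locally, for all bounded $m$-subharmonic functions $u$. For $m=n$ the role of such an estimate was recognized in \cite{DDGKPZ} and \cite{DN}. In that case we deduce it from \eqref{T} by a quantitative form of Demailly's proof \cite{De} of Siu's theorem. For $m<n$ no approximation by holomorphic functions is available. We show instead that a bounded solution of $\sigma_m=\mathrm{const}$ satisfies an interior $L^1$ bound for the negative part of $\sigma_{m+1}$. This makes it close in $m$-capacity, on small balls, to $(m+1)$-subharmonic functions. Condition \eqref{B} controls the exceptional sets, and \eqref{goal} passes from $m+1$ to $m$.

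Section~\ref{msub} collects notation and known results. Section~\ref{capacity} contains the approximation just described and a comparison of capacity with Hausdorff content. In Section~\ref{stability} we prove \eqref{goal} and the stability estimate. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{holder}.

\section{$m$-subharmonic functions}
\label{msub}

We write $B_r=B(0,r)$ and $dV=\beta^n$. For a ball $B$, the concentric ball with $s$ times its radius is $sB$. Fix a smooth radial function $\chi\ge0$ supported in $B_1$ with $\int\chi\,dV=1$, and put
$$
\chi_\delta=\delta^{-2n}\chi(\cdot/\delta),\qquad
\hat u_\delta=u*\chi_\delta,\qquad
u_\delta(z)=\sup_{|\zeta|\le\delta}u(z+\zeta).
$$
If $u$ is subharmonic, both $\hat u_\delta$ and $u_\delta$ decrease to $u$ as $\delta\searrow0$. We also fix $0<\alpha\le1$. Unless stated otherwise, positive constants $c,C$ and all unspecified exponents depend only on $n$ and $\alpha$.

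\subsection{Basic properties}
See \cite{Bl}, \cite{DK1} for the following facts. For a smooth function $w$, let $\lambda=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of $(w_{j\bar l})$, and let $\sigma_k=\sigma_k(w)$ be their $k$-th elementary symmetric function. Then
$$
H_k(w):=(dd^cw)^k\wedge\beta^{n-k}=\tbinom nk^{-1}\sigma_k(w)\,dV.
$$
The function $w$ is $m$-subharmonic ($m$-sh) if $\sigma_1,\dots,\sigma_m\ge0$. A general subharmonic function is $m$-sh if its regularizations $\hat u_\delta$ are. The $n$-sh functions are the plurisubharmonic (psh) ones. The cone $SH_m$ is stable under maxima and under composition with convex increasing functions. A domain is strongly $m$-pseudoconvex if it has a defining function with $\sigma_1,\dots,\sigma_m>0$ on its closure.

For bounded $m$-sh functions $u_1,\dots,u_m$, the current $dd^cu_2\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$ is closed and positive. Its product with $dd^cu_1$ is a positive measure, which is weakly continuous under decreasing or uniform convergence. On compact sets $K$ we have the Chern-Levine-Nirenberg inequality
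\begin{equation}
\label{cln}
\int_Kdd^cu_1\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}\le C_K\prod_j\|u_j\|_\infty .
\end{equation}

Let $m<n$ and let $w$ be smooth and $m$-sh with $\sigma_m>0$. Denote by $\sigma_k(\lambda|i)$ the value of $\sigma_k$ when $\lambda_i$ is replaced by $0$, so that
\begin{equation}
\label{split}
\sigma_k=\sigma_k(\lambda|i)+\lambda_i\sigma_{k-1}(\lambda|i).
\end{equation}
The numbers $F_i=\sigma_{m-1}(\lambda|i)$ are positive, and \eqref{split} gives the standard identity
\begin{equation}
\label{Q}
Q(w):=\sum_iF_i\lambda_i^2=\sigma_1\sigma_m-(m+1)\sigma_{m+1}>0.
\end{equation}
If $\lambda_i<0$, then $\sigma_k(\lambda|i)\ge|\lambda_i|\sigma_{k-1}(\lambda|i)$ for $1\le k\le m$, again by \eqref{split}. Hence $F_i\ge|\lambda_i|^{m-1}$, and
\begin{equation}
\label{neg}
dd^cw\ge-Q(w)^{1/(m+1)}\beta .
\end{equation}

\subsection{Capacity and the comparison principle}
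For a Borel subset $E$ of a ball $B$ let
$$
\capm(E,B)=\sup\Big\{\int_EH_m(v): v\in SH_m(B),\ 0\le v\le1\Big\}.
$$
A dilation by a factor $r$ multiplies capacities and Hessian masses by $r^{2n-2m}$. We use the comparison principle \cite[Section 1.3]{N} and the following standard facts, for which see \cite[Lemma 2.1]{N} and \cite{Lu}.

\begin{lemma}
\label{cp}
{\rm(a)} If $\varphi,\psi\in SH_m\cap L^\infty(B)$ and $\liminf_{z\to\partial B}(\varphi-\psi)\ge0$, then for $s\ge0$, $t>0$,
$$
t^m\capm(\{\psi-\varphi>s+t\},B)\le\int_{\{\psi-\varphi>s\}}H_m(\varphi).
$$
{\rm(b)} If $K\subset B$ is compact and $\kappa>\capm(K,B)$, there is $u\in SH_m(B)$ with zero boundary values such that $-1\le u\le0$, $u=-1$ on $K$, and $\int_BH_m(u)<\kappa$.
\end{lemma}

The function in (b) is the relative extremal function of a small neighborhood of $K$.

\subsection{The Dirichlet problem}
We need three known existence results.

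\begin{theorem}
\label{exist}
{\rm(a) (\cite{Li}; \cite{CKNS} for $k=n$.)} Let $B$ be a ball, $1\le k\le n$, $0<g\in C^\infty(\bar B)$ and $\phi\in C^\infty(\partial B)$. There is a $k$-sh function $w\in C^\infty(\bar B)$ with $\sigma_k(w)=g$ in $B$ and $w=\phi$ on $\partial B$.

{\rm(b) (\cite{DK1}.)} Problem \eqref{heq} is solvable if $\mu$ has a bounded density.

{\rm(c) (\cite{BZ}, \cite{KN}.)} If $\mu\le H_m(\varphi)$ for some $\varphi\in SH_m(\Omega)$ which is H\"older continuous on $\bar\Omega$, then \eqref{heq} has a solution which is H\"older continuous on $\bar\Omega$.
\end{theorem}

Part (c) is usually stated with $\varphi=0$ on $\partial\Omega$. This is arranged by adding to $\varphi$ a H\"older continuous $m$-sh extension of $-\varphi|_{\partial\Omega}$, which exists by \cite[Theorem 3.7]{N}.

Let $\cW(B)$ be the set of smooth $m$-sh functions $w$ in $B$ such that $-1\le w\le0$ and $\sigma_m(w)$ is a positive constant. These serve as smooth substitutes for maximal functions.

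\begin{lemma}
\label{replace}
Let $u\in C^\infty(\bar B)$ be $m$-sh, with $\sigma_m(u)>0$ and $-1\le u\le0$ on $\bar B$. There is $w\in\cW(B)$ with $w\ge u$ and
$$
\capm(\{w-u>t\},B)\le t^{-m}\int_BH_m(u),\qquad t>0.
$$
\end{lemma}

\begin{proof}
Solve $\sigma_m(w)=\min_{\bar B}\sigma_m(u)$ with $w=u$ on $\partial B$. The comparison principle gives $u\le w\le0$, and Lemma~\ref{cp}(a) gives the estimate.
\end{proof}

\subsection{Classes of measures}
\label{classes}
For $1\le m\le n$ let $\cM_m$ be the set of positive Borel measures on $\bC^n$ of mass at most $1$ which satisfy \eqref{B} and \eqref{T} with $C=1$ and our fixed $\alpha$. Then $\cM_m\subset\cM_{m+1}$. The class $\cM_m$ is stable under restriction to Borel sets and under convolution with $\chi_\delta$. If $\nu\in\cM_m$ and $0<r\le1$, the rescaled measure $E\mapsto\nu(a+rE)$ is again in $\cM_m$. Indeed, $z\mapsto a+rz$ maps a tube of width $\delta$ onto a tube of width $r\delta$.

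We call $\nu$ {\em $\delta$-regular} if $\nu\le(2/\delta)^{2n}(\sup\chi)\,dV$. This holds for $\nu*\chi_{\delta/2}$ whenever $\nu$ has mass at most $1$. Restriction and convolution preserve $\delta$-regularity, and the above rescaling turns it into $(\delta/r)$-regularity.

\section{Capacity estimates}
\label{capacity}

In this section $m<n$. We start with a Caccioppoli type inequality. Its proof is analogous to the Chern-Weil bound for the $L^2$ norm of the curvature of a Hermitian-Einstein metric. The gradient of $w$ enters only through $\sum F_i|w_i|^2$, which is dominated by a Hessian measure.

\begin{lemma}
\label{cacc}
For $w\in\cW(B_2)$,
$$
\int_{B_{3/2}}Q(w)\,dV\le C\int_{B_{7/4}}H_m\big((w+2)^2\big)\le C'.
$$
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{cln}. Let $\sigma_m(w)=\varepsilon$, and let $\zeta\ge0$ be a cutoff function supported in $B_{7/4}$ and equal to $1$ on $B_{3/2}$. By Stokes' formula,
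$$
\int\zeta^2H_{m+1}(w)=-2\int\zeta\,d\zeta\wedge d^cw\wedge(dd^cw)^m\wedge\beta^{n-m-1}.
$$
At a given point choose unitary coordinates which diagonalize $(w_{j\bar l})$. The form on the right is then a constant multiple of
$$
\zeta\operatorname{Re}\sum_i\sigma_m(\lambda|i)\zeta_iw_{\bar i}\,dV,
$$
and $\sigma_m(\lambda|i)=\varepsilon-\lambda_iF_i$ by \eqref{split}. Put $G=\sum F_i|w_i|^2$, so that $\sum F_i|\lambda_i||w_i|\le(QG)^{1/2}$. Using \eqref{Q} we get
$$
\int\zeta^2Q\,dV\le C\varepsilon\int_{B_{7/4}}(\sigma_1+|\nabla w|)\,dV+C\int\zeta(QG)^{1/2}dV.
$$
The first integral on the right is bounded, because $w$ is subharmonic and $|w|\le1$. The Cauchy-Schwarz inequality now yields
$$
\int\zeta^2Q\,dV\le C\int_{B_{7/4}}(\varepsilon+G)\,dV.
$$
Finally, $\sigma_m((w+2)^2)=2^m[(w+2)^m\varepsilon+(w+2)^{m-1}G]\ge\varepsilon+G$.
\end{proof}

The integral of $Q$ measures the distance in capacity to $SH_{m+1}$.

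\begin{lemma}
\label{approx}
Let $w\in\cW(B_2)$ and $B=B(a,r)\subset\subset B_2$. There is a continuous $v\in SH_{m+1}(B)$ with $-1\le v\le w$ and
$$
\capm(\{w-v>t\},B)\le\frac{Cr^2}{t^{m+1}}\int_BQ(w)\,dV,\qquad t>0.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{exist}(a) there is an $(m+1)$-sh function $v\in C^\infty(\bar B)$ with $v=w$ on $\partial B$ and
$$
\sigma_{m+1}(v)=\frac{\sigma_1(w)\sigma_m(w)}{m+1}=\sigma_{m+1}(w)+\frac{Q(w)}{m+1}.
$$
At an interior maximum of $v-w$ we would have $dd^cv\le dd^cw$, hence $\sigma_{m+1}(v)\le\sigma_{m+1}(w)$. This is impossible since $Q>0$. Therefore $v\le w$.

Let $h=r^2-|z-a|^2$ and
$$
S=\sum_{j=0}^m(dd^cv)^j\wedge(dd^cw)^{m-j}\wedge\beta^{n-m-1}.
$$
Both $h$ and $v-w$ vanish on $\partial B$, the form $S$ is closed, and $dd^ch=-\beta$. Integrating by parts twice,
$$
\int_Bh\,\big(H_{m+1}(v)-H_{m+1}(w)\big)=\int_Bh\,dd^c(v-w)\wedge S=\int_B(w-v)\,\beta\wedge S.
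$$
Every term of $\beta\wedge S$ is nonnegative, because $v$ and $w$ are $m$-sh. Keeping the term $j=m$ we obtain
$$
\int_B(w-v)H_m(v)\le Cr^2\int_BQ(w)\,dV.
$$
By Lemma~\ref{cp}(a) and Chebyshev's inequality, the left side is at least $(t/2)^{m+1}\capm(\{w-v>t\},B)$. It remains to replace $v$ by $\max\{v,-1\}$.
\end{proof}

For psh functions, $\hat u_r(0)$ is convex in $\log r$. This remains nearly true for an $m$-sh function if $(u+2)^2$ has small Hessian mass. The Liouville theorem of \cite{DK2} expresses a related rigidity. Put
$$
\cS(u)=\hat u_1(0)-2\hat u_{1/2}(0)+\hat u_{1/4}(0).
$$

\begin{lemma}
\label{convex}
Let $u$ be $m$-sh near $\bar B_2$, with $-1\le u\le0$ and
$$
\int_{\bar B_2}H_m\big((u+2)^2\big)<\eta\le1 .
$$
Then $\cS(u)\ge-C\eta^{1/(m+1)^2}$.
\end{lemma}

\begin{proof}
We first regularize $u$, and then pass to $(1-s)u+s(|z|^2/4-1)$ with $s$ small. So we may assume that Lemma~\ref{replace} applies in $B_2$. Let $w$ be the function it provides, and put
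$$
U=(u+2)^2,\qquad W=(w+2)^2,\qquad \psi=U+W+|z|^2.
$$
The function $U-2u=(u+1)^2+3$ is $m$-sh, so $H_m(u)\le H_m(U)$. Hence $\capm(\{w-u>t\},B_2)\le t^{-m}\eta$. Since $\psi$ is $m$-sh and $0\le\psi\le12$, the definition of capacity and \eqref{cln} give
\begin{equation}
\label{close}
\int_{B_{15/8}}(w-u)H_m(\psi)\le C(t+t^{-m}\eta)=2C\eta^{1/(m+1)}
\end{equation}
for $t=\eta^{1/(m+1)}$.

Let $0\le\zeta\le1$ be a cutoff function supported in $B_{15/8}$ and equal to $1$ on $B_{7/4}$. As $0\le W-U\le4(w-u)$,
\begin{align*}
\int\zeta\,\big(H_m(W)-H_m(U)\big)
&=\int(W-U)\,dd^c\zeta\wedge\sum_{j=0}^{m-1}(dd^cW)^j\wedge(dd^cU)^{m-1-j}\wedge\beta^{n-m}\\
&\le C\int_{B_{15/8}}(w-u)H_m(\psi).
\end{align*}
Thus $\int_{B_{7/4}}H_m(W)\le C\eta^{1/(m+1)}$. Lemma~\ref{cacc} and H\"older's inequality imply
$$
\int_{B_1}Q(w)^{1/(m+1)}dV\le C\eta^{1/(m+1)^2}.
$$

For $\xi\in\bC$ with $0<|\xi|\le1$ we have $\hat w_{|\xi|}(0)=\int w(\xi z)\chi(z)\,dV(z)$. We take the Laplacian in $\xi$ and use \eqref{neg}. For $-\log4\le s\le0$ this gives
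$$
\frac{d^2}{ds^2}\hat w_{e^s}(0)=4e^{2s}\int\sum_{j,l}w_{j\bar l}(e^sz)z_j\bar z_l\,\chi(z)\,dV(z)\ge-C\eta^{1/(m+1)^2}.
$$
Hence $\cS(w)\ge-C\eta^{1/(m+1)^2}$. Finally $|\cS(w)-\cS(u)|\le C\eta^{1/(m+1)}$ by \eqref{close}, because $dV\le H_m(\psi)$.
\end{proof}

We now compare capacity with Hausdorff content. For real Hessian equations such comparisons are due to Labutin \cite{La}. In the complex case a piece of a hyperplane has zero capacity, so a comparison can hold only down to a given scale. It is important that the loss is only logarithmic in that scale. Put $N=2(m+1)^2$.

\begin{proposition}
\label{content}
Let $K\subset B_1$ be compact and $\kappa>\capm(K,B_2)$. There is $u\in SH_m(B_2)$, $-1\le u\le0$, with the following property. For every integer $J\ge3$ and $\tau=2^{-J}$, the set $K\cap\{\hat u_\tau-u\le1/2\}$ can be covered by balls of radii $r_i\le3$ with
$$
\sum_ir_i^{2n-2m}\le CJ^N\kappa .
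$$
\end{proposition}

\begin{proof}
Take $u$ from Lemma~\ref{cp}(b) and put $\Lambda=H_m((u+2)^2)$. The $m$-sh function $(u+2)^2-4$ has zero boundary values and is at least $4u$. So $\Lambda(B_2)\le4^m\kappa$ by the comparison principle. By Lemma~\ref{cp}(a), the set $\{u<-t\}$ has capacity at most $t^{-m}\kappa$, hence volume at most $Ct^{-m}\kappa$. Therefore
\begin{equation}
\label{l1}
\int_{B_2}|u|\,dV\le C\kappa^{1/(m+1)}.
\end{equation}

Let $\eta=c_0J^{-N}$, with a small constant $c_0$ to be chosen. If $\kappa>\eta$, the single ball $B_1$ is a suitable cover. Assume then that $\kappa\le\eta$. Suppose that $x\in K$ satisfies
\begin{equation}
\label{good}
\Lambda(\bar B(x,2s))<\eta s^{2n-2m}\qquad\text{for all } s=2^{-j},\ j\ge2 .
\end{equation}
Put $a_j=\hat u_{2^{-j}}(x)$ and $\eta'=\eta^{1/(m+1)^2}$. After rescaling, Lemma~\ref{convex} gives
$$
a_{j+1}-a_{j+2}\le a_j-a_{j+1}+C\eta',\qquad j\ge2 .
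$$
By \eqref{l1} we have $|a_2|+|a_3|\le C\eta'$. Summing twice, $a_J\ge-CJ^2\eta'>-1/2$ if $c_0$ is small. Since $u(x)=-1$, this means that $\hat u_\tau(x)-u(x)>1/2$.

So \eqref{good} fails at each point of the set to be covered. By Vitali's lemma there are disjoint balls $\bar B(x_i,2s_i)$, with $s_i\le1/4$ and $\Lambda$-mass at least $\eta s_i^{2n-2m}$, such that the balls $B(x_i,11s_i)$ cover this set. They satisfy $\sum s_i^{2n-2m}\le4^m\kappa/\eta$.
\end{proof}

\begin{corollary}
\label{transfer}
Let $0<\delta\le1/8$ and let $\nu\in\cM_m$ be $\delta$-regular. Let $B=B(a,r)$ and let $h:2B\to[0,1]$ be continuous. Then for $t>0$,
$$
\int_Bh\,d\nu\le t\nu(B)+Cr^\alpha|\log\delta|^N\capm(\{h>t\},2B)+Cr^{2n}\delta^2 .
$$
\end{corollary}

\begin{proof}
It suffices to bound $\nu(K)$ by the last two terms, for compact $K\subset B\cap\{h>t\}$. Apply Proposition~\ref{content} to $K'=(K-a)/r$, with any $\kappa>r^{2m-2n}\capm(K,2B)$ and with $\tau\le\delta^{n+1}<2\tau$. By \eqref{B}, the images of the covering balls under $z\mapsto a+rz$ have total $\nu$-mass at most
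$$
\sum_i(rr_i)^{2n-2m+\alpha}\le Cr^{2n-2m+\alpha}|\log\delta|^N\kappa .
$$
The rest of $K'$ lies in $\{\hat u_\tau-u>1/2\}$. Let $\zeta\ge0$ be a cutoff function supported in $B_{3/2}$ and equal to $1$ on $B_1$. Then
$$
\int\zeta(\hat u_\tau-u)\,dV=\int u(\hat\zeta_\tau-\zeta)\,dV\le C\tau^2 .
$$
So the rest of $K$ has volume at most $Cr^{2n}\tau^2$. By $\delta$-regularity its $\nu$-mass is at most $Cr^{2n}\delta^2$.
\end{proof}

\section{Stability estimates}
\label{stability}

The following theorem is the precise form of \eqref{goal}.

\begin{theorem}
\label{integral}
Let $1\le m\le n$. There are $C>0$ and $0<\gamma\le1$ such that
$$
\int_{B_1}(\hat u_\delta-u)\,d\nu\le C\delta^\gamma
$$
for all $\nu\in\cM_m$, all $u\in SH_m(B_2)$ with $-1\le u\le0$, and all $0<\delta\le1/2$.
\end{theorem}

The integral is at most $1$, so only small $\delta$ matter. By rescaling (Section~\ref{classes}), the theorem implies
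\begin{equation}
\label{scaled}
\int_B(\hat u_\delta-u)\,d\nu\le C(\delta/r)^\gamma
\end{equation}
when $B$ has radius $r\in[2\delta,1]$ and $u\in SH_m(2B)$, $-1\le u\le0$.

\subsection{Plurisubharmonic functions}
For a polynomial $P\not\equiv0$ on $\bC^n$, let $Z(P,s)$ be the set of points of $B_1$ at distance less than $s$ from $\{P=0\}$. For Monge-Amp\`ere measures with H\"older continuous potentials, the mass of such neighborhoods was estimated in \cite[Section 3]{DDK}, also by way of local graphs. Here we use only \eqref{T}.

\begin{lemma}
\label{algebraic}
There are $A,b>0$ such that $\nu(Z(P,s))\le CD^As^b$ for all $\nu\in\cM_n$, $s>0$, $D\ge1$ and all polynomials $P\not\equiv0$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $\Phi_k(D,s)\le1$ be the supremum of $\nu(Z(P,s))$ over those $P$ which depend only on $z_1,\dots,z_k$. Then $\Phi_0=0$. We claim that for small $\rho$ and $s\le c\rho^2$,
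\begin{equation}
\label{recursion}
\Phi_k(D,s)\le\Phi_{k-1}(4D^2,\rho)+CD\rho^{-4n}s^\alpha .
\end{equation}
The lemma follows by induction on $k$, taking $\rho=s^{\alpha/(4n+1)}$.

We may assume that $P$ is square-free and does depend on $z_k$. Write $z'=(z_1,\dots,z_{k-1})$. Choose $c_1\in[0,1]$ and $c_2\in[2,3]$ with $P(\cdot,c_i)\not\equiv0$, and put
$$
\tilde P(z')=\operatorname{Res}_{z_k}(P,\partial P/\partial z_k)\,P(z',c_1)\,P(z',c_2).
$$
This is a nonzero polynomial of degree at most $4D^2$. The set $Z(\tilde P,\rho)$ accounts for the first term in \eqref{recursion}.

Let $r=c\rho^2$. Cover $B_1\setminus Z(\tilde P,\rho)$ by at most $Cr^{-2n}$ balls $B(a,r)$ centered in this set, and fix one of them. Over $\{|z'-a'|<\rho\}$ the roots of $P(z',\cdot)$ are given by at most $D$ holomorphic functions, and these omit the values $c_1,c_2$.

Let $x\in Z(P,s)\cap B(a,r)$, and let $y$ be a zero of $P$ with $|x-y|<s$. Then $y\in B(a,2r)$, and $y_k=g(y')$ for one of the roots $g$. As $|g(y')|\le2$, Schottky's theorem on complex lines through $y'$ gives $|g|\le C$ for $|z'-a'|<\rho/2$. Put $f_0=z_k-g(z')$. Then $|\nabla f_0|\ge1$, and the second derivatives of $f_0$ are at most $C\rho^{-2}$ in $B(a,2r)$. If $c$ is small, it follows that $|\nabla f_0-\nabla f_0(a)|\le1/3$ there. Hence $f=3f_0/(2|\nabla f_0(a)|)$ satisfies $1\le|\nabla f|\le2$ in $B(a,2r)$, and $|f(x)|<2s$.

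Thus $Z(P,s)\cap B(a,r)$ lies in at most $D$ tubes of width $2s$. This proves \eqref{recursion}.
\end{proof}

The next lemma is a version of Siu's theorem at a fixed scale. As in \cite{De}, the tool is the Ohsawa-Takegoshi theorem \cite{OT}: if $\varphi$ is psh and bounded in $B_2$ and $y\in B_2$, there is a holomorphic $f$ with $f(y)=1$ and $\int_{B_2}|f|^2e^{-\varphi}dV\le Ce^{-\varphi(y)}$.

\begin{lemma}
\label{siu}
Let $u$ be psh in $B_2$, $-1\le u\le0$. Let $0<\varepsilon\le1$ and $0<\delta<\delta_0(n)$. There is a polynomial $P\not\equiv0$ of degree at most $D$, where $1\le D\le C|\log\delta|/\varepsilon$, such that
$$
E:=\{x\in B_1:u_{2\delta}(x)-u_\delta(x)>\varepsilon\}\subset Z(P,3D\delta).
$$
\end{lemma}

\begin{proof}
Assume $E\ne\emptyset$, and let $x_1,\dots,x_L$ be a maximal $\delta$-separated subset of $E$. Then $L\le C\delta^{-2n}$. Choose $y_j\in\bar B(x_j,2\delta)$ with $u(y_j)>u_\delta(x_j)+\varepsilon$.

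Put $q=(3n+1)|\log\delta|/\varepsilon$, and consider the Hilbert space of holomorphic functions in $B_2$ with $\|f\|^2=\int|f|^2e^{-2qu}dV<\infty$. Evaluation at $y_j$ has the form $f(y_j)=\ell_j\langle f,e_j\rangle$ with $\|e_j\|=1$. By the Ohsawa-Takegoshi theorem, $\ell_j\ge ce^{qu(y_j)}$.

As in Bang's lemma \cite{Ba}, choose unimodular numbers $\theta_j$ which maximize the norm of $f=\sum\theta_je_j$. Maximality in $\theta_j$ means that $\langle f-\theta_je_j,\theta_je_j\rangle\ge0$, so $|\langle f,e_j\rangle|\ge1$. Hence
$$
\|f\|\le L,\qquad |f(y_j)|\ge ce^{qu(y_j)}\ge ce^{-q}.
$$
The mean value inequality on $B(x_j,\delta)$ gives
$$
|f(x_j)|\le C\delta^{-n}Le^{qu_\delta(x_j)}\le C\delta^{-3n}e^{-q\varepsilon}|f(y_j)|\le\tfrac18|f(y_j)|.
$$

Since $u\le0$, we have $|f|\le CL$ in $B_{7/4}$. The Taylor polynomial $P$ of $f$ at $0$ of order $D$ therefore satisfies $|f-P|\le CL(5/7)^D$ in $B_{5/4}$. For some $D\le Cq$ this error is at most $\frac18|f(y_j)|$ for all $j$. Then $|P(y_j)|>e|P(x_j)|$.

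If $P$ had no zero in $B(x_j,2D\delta)$, then factoring $P$ on the complex line through $x_j$ and $y_j$ would give
$$
|P(y_j)|\le(1+1/D)^D|P(x_j)|\le e|P(x_j)|.
$$
So each $x_j$ lies in $Z(P,2D\delta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral} for $m=n$]
By Lemmas~\ref{algebraic} and~\ref{siu},
$$
\int_{B_1}(u_{2\delta}-u_\delta)\,d\nu\le\varepsilon+C(|\log\delta|/\varepsilon)^{A+b}\delta^b .
$$
For $\varepsilon=\delta^\gamma$ with $\gamma=b/(2A+2b)$, the right side is at most $C\delta^\gamma$. Summing over the scales $2^{-j}\delta$, $j\ge1$, we get $\int_{B_1}(u_\delta-u)\,d\nu\le C\delta^\gamma$. This suffices because $\hat u_\delta\le u_\delta$.
\end{proof}

\subsection{Passing from $m+1$ to $m$}

\begin{proof}[Proof of Theorem~\ref{integral} for $m<n$]
Assume the theorem for $m+1$, with exponent $\gamma_0$. Throughout, $\delta$ is small.

\smallskip
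{\em Step 1. There is $\gamma_1\in(0,1]$ such that, for $w\in\cW(B_2)$ and $\delta$-regular $\nu\in\cM_m$,}
\begin{equation}
\label{step1}
\int_{B_1}(\hat w_\delta-w)\,d\nu\le C\delta^{\gamma_1}.
\end{equation}
Put $r=\delta^{\gamma_0/(2n+2)}$, so that $2\delta\le r<1/8$ and $r^{-2n}(\delta/r)^{\gamma_0}\le r$. Cover $B_1$ by at most $Cr^{-2n}$ balls $B^j$ of radius $r$, centered in $B_1$, such that the balls $4B^j\subset B_{3/2}$ have bounded overlap.

Let $v_j\in SH_{m+1}(4B^j)$ be given by Lemma~\ref{approx}. The measure $\nu_j=(1_{B^j}\nu)*\chi_\delta$ belongs to $\cM_m$, is $\delta$-regular, is carried by $2B^j$, and has mass $\nu(B^j)$. Since $v_j\le w$,
$$
\int_{B^j}(\hat w_\delta-w)\,d\nu\le\int_{2B^j}(w-v_j)\,d\nu_j+\int_{B^j}(v_j*\chi_\delta-v_j)\,d\nu .
$$
We estimate the first integral on the right by Corollary~\ref{transfer} and Lemma~\ref{approx}. For the second we use \eqref{scaled} for $m+1$, which applies as $\cM_m\subset\cM_{m+1}$. The right side is thus at most
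$$
t\nu(B^j)+\frac{Cr^2|\log\delta|^N}{t^{m+1}}\int_{4B^j}Q(w)\,dV+Cr^{2n}\delta^2+C(\delta/r)^{\gamma_0}.
$$
Summing over $j$ and using Lemma~\ref{cacc},
$$
\int_{B_1}(\hat w_\delta-w)\,d\nu\le C\big(t+t^{-m-1}r^2|\log\delta|^N+\delta^2+r\big).
$$
The choice $t=r^{1/(m+1)}$ proves \eqref{step1}.

\smallskip
{\em Step 2. There is $\gamma\in(0,1]$ such that, for $u\in SH_m(B_2)$ with $-1\le u\le0$ and $\delta$-regular $\nu\in\cM_m$,}
\begin{equation}
\label{step2}
\int_{B_{3/2}}(\hat u_\delta-u)\,d\nu\le C\delta^{\gamma}.
\end{equation}
The functions $(1-s)\hat u_s+s(|z|^2/4-1)$ tend to $u$ boundedly as $s\to0$. So we may work in $B_{15/8}$ and assume that $u$ is smooth there with $\sigma_m(u)>0$.

Now put $r=\delta^{\gamma_1/(2n+2)}$. Cover $B_{3/2}$ by at most $Cr^{-2n}$ balls $B^j$ of radius $r$ such that the balls $2B^j\subset B_{7/4}$ have bounded overlap. Let $w_j\in\cW(2B^j)$ be given by Lemma~\ref{replace}. Since $u\le w_j$,
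$$
\hat u_\delta-u\le(w_j*\chi_\delta-w_j)+(w_j-u)\qquad\text{in } B^j.
$$
We apply \eqref{step1}, rescaled to $B^j$, to the first term, and Corollary~\ref{transfer} to the second. This gives
$$
\int_{B^j}(\hat u_\delta-u)\,d\nu\le C(\delta/r)^{\gamma_1}+t\nu(B^j)+\frac{Cr^\alpha|\log\delta|^N}{t^m}\int_{2B^j}H_m(u)+Cr^{2n}\delta^2 .
$$
By \eqref{cln}, the sum over $j$ is at most $C(r+t+t^{-m}r^\alpha|\log\delta|^N+\delta^2)$. The choice $t=r^{\alpha/(m+1)}$ proves \eqref{step2}.

\smallskip
{\em Step 3.} Let $\nu\in\cM_m$ be arbitrary. The measure $\nu'=(1_{B_1}\nu)*\chi_{\delta/2}$ belongs to $\cM_m$, is $\delta$-regular, and is carried by $B_{3/2}$. As $\hat u_\delta\le\hat u_\delta*\chi_{\delta/2}$, Step 2 gives
$$
\int_{B_1}(\hat u_\delta-\hat u_{\delta/2})\,d\nu\le\int(\hat u_\delta-u)\,d\nu'\le C\delta^\gamma .
$$
Summing over the scales $2^{-j}\delta$, $j\ge0$, completes the induction.
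\end{proof}

\subsection{Domination by capacity}

\begin{proposition}
\label{domination}
Let $m<n$, $\nu\in\cM_m$ and $\epsilon=\alpha/(2n)$. For every Borel set $E\subset B_1$,
$$
\nu(E)\le C[\capm(E,B_2)]^{1+\epsilon}.
$$
\end{proposition}

\begin{proof}
We may assume that $E$ is compact and has capacity less than $1/8$.Let $\capm(E,B_2)<\kappa<1/8$, and apply Proposition~\ref{content}. By \eqref{B} and Theorem~\ref{integral},
\begin{align*}
\nu(E)&\le\sum_ir_i^{2n-2m+\alpha}+2\int_{B_1}(\hat u_\tau-u)\,d\nu\\
&\le\big(C|\log\tau|^N\kappa\big)^{1+\frac{\alpha}{2n-2m}}+C\tau^\gamma .
\end{align*}
For $\tau\le\kappa^{2/\gamma}<2\tau$, this is at most $C\kappa^{1+\epsilon}$.
\end{proof}

The stability estimate now follows by the capacity method of Ko\l odziej, in the form used in \cite{EGZ}, \cite{GKZ}, \cite{N}.

\begin{theorem}[Stability estimate]
\label{stab}
Let $m<n$ and let $\nu\in\cM_m$ be carried by $B_1$. Let $\varphi,\psi\in SH_m(B_2)\cap C(\bar B_2)$ satisfy $H_m(\varphi)=\nu$ in $B_2$ and $\psi\le\varphi$ on $\partial B_2$. Then for $s\ge0$,
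$$
\sup_{B_2}(\psi-\varphi)\le s+C\,[\nu(\{\psi-\varphi>s\})]^\theta,\qquad\theta=\frac{\epsilon}{m(1+\epsilon)} .
$$
\end{theorem}

\begin{proof}
The function $g(s)=[\nu(\{\psi-\varphi>s\})]^{1/(m+m\epsilon)}$ is nonincreasing. Proposition~\ref{domination} and Lemma~\ref{cp}(a) give
$$
tg(s+t)\le Cg(s)^{1+\epsilon}.
$$
Set $s_0=s$ and $s_{j+1}=s_j+2Cg(s_j)^\epsilon$. Then $g(s_{j+1})\le g(s_j)/2$. So $s_j$ increases to some $s_\infty\le s+C'g(s)^\epsilon$, and $g(s_\infty)=0$. By Lemma~\ref{cp}(a), for each $t>0$ the open set $\{\psi-\varphi>s_\infty+t\}$ has zero capacity. It is therefore empty.
\end{proof}

\section{H\"older continuity of the solution}
\label{holder}

We first solve the equation in a ball, with uniform bounds.

\begin{theorem}
\label{ball}
Let $m<n$ and let $\mu\in\cM_m$ be carried by $B_{1/2}$. There is a function $u\in SH_m(B_2)$, H\"older continuous on $\bar B_2$, with $H_m(u)=\mu$ and $u=0$ on $\partial B_2$. Its H\"older exponent and a bound for its H\"older norm depend only on $n$ and $\alpha$.
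\end{theorem}

\begin{proof}
The measures $\nu=\mu*\chi_{1/j}$, $j\ge3$, belong to $\cM_m$ and are supported in $B_1$. By Theorem~\ref{exist}(b), each has a continuous solution $u$ with zero boundary values. It is enough to bound these solutions in a fixed H\"older norm. A subsequence then converges uniformly, and its limit solves the equation for $\mu$.

Theorem~\ref{stab} with $\psi=0$ and $s=0$ gives $-C_0\le u\le0$. As $H_m(u)=0$ outside $B_1$, the comparison principle yields
\begin{equation}
\label{barrier}
0\ge u(z)\ge C_0(|z|^2-4)\ge-4C_0\dist(z,\partial B_2).
\end{equation}
For $0<\delta\le1/2$ define
$$
\psi=
\begin{cases}
\max\{\hat u_\delta-8C_0\delta,\,u\}&\text{in } B_{2-\delta},\\
u&\text{in } \bar B_2\setminus B_{2-\delta}.
\end{cases}
$$
By \eqref{barrier} we have $\psi=u$ outside $B_{2-2\delta}$, so $\psi$ is continuous and $m$-sh. Theorem~\ref{integral}, applied to $u/C_0$, shows that $\nu(\{\psi-u>s\})\le C\delta^\gamma/s$. Theorem~\ref{stab} with $s=\delta^{\gamma/2}$ then gives
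$$
0\le\hat u_\delta-u\le C\delta^{\gamma\theta/2}\qquad\text{in } B_{2-\delta}.
$$

Let $x,y\in\bar B_2$ and $|x-y|=\delta^2$. If both points lie in $B_{2-\delta}$, the last inequality and the bound $|\nabla\hat u_\delta|\le C/\delta$ give $|u(x)-u(y)|\le C\delta^{\gamma\theta/2}$. Otherwise both points are within $2\delta$ of $\partial B_2$, and the same estimate follows from \eqref{barrier}.
\end{proof}

\begin{proof}[Proof of {\rm(a)} in Theorem~\ref{main}]
Translations and dilations preserve \eqref{B} and \eqref{T}, up to the value of $C$. So we may assume that $\bar\Omega\subset B_{1/2}$. Since $\mu$ is finite, we may also assume that $\alpha\le1$. Then a positive multiple of $\mu$ lies in $\cM_m$. Theorem~\ref{ball} provides a H\"older continuous $\varphi\in SH_m(B_2)$ with $H_m(\varphi)=\mu$, and Theorem~\ref{exist}(c) applies.
\end{proof}

Part (b) of Theorem~\ref{main} is contained in the next proposition. Its proof adapts the integration by parts argument of \cite{DNS}, \cite{DN}; compare \cite[Section 3]{DDK}. From now on constants may depend on the data, but not on the ball or the tube.

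\begin{proposition}
\label{necessity}
Let $1\le m\le n$, let $u$ be a H\"older continuous $m$-sh function in an open set $U$, and let $K\subset U$ be compact. Then $\mu=1_KH_m(u)$ satisfies \eqref{B} and \eqref{T}.
\end{proposition}

\begin{proof}
Let $\gamma\le1$ be a H\"older exponent of $u$, and fix $0<r_0\le1$ with $2r_0<\dist(K,\partial U)$. Any set $K\cap B(a,r)$ is covered by a bounded number of balls of radius $\min\{r/2,r_0\}$ centered in it. The doubles of these balls lie in $B(a,2r)\cap U$. So it suffices to treat balls and tubes with $r\le1$ and $B(a,2r)\subset U$.

The function $\tilde u(z)=r^{-\gamma}(u(a+rz)-u(a))$ has bounded $\gamma$-H\"older norm in $B_2$. By \eqref{cln} we get $\mu(B(a,r))\le Cr^{2n-2m+m\gamma}$, which is \eqref{B}. We claim that there is $0<\alpha'\le\gamma$ such that
\begin{equation}
\label{unit}
\int_TH_m(\tilde u)\le C\delta^{\alpha'}
\end{equation}
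for every tube $T=\{z\in B_1:|f|<\delta\}$. Scaling back, a tube of width $\delta$ in $B(a,r)$ then has mass at most $Cr^{2n-2m+m\gamma}(\delta/r)^{\alpha'}\le C\delta^{\alpha'}$, which is \eqref{T}.

To prove \eqref{unit}, write $u$ for $\tilde u$. We may assume that $u$ is smooth in $B_{15/8}$, that $\delta<1/2$ and that $T\ne\emptyset$. Then $|f|\le9$ in $B_2$. Put
$$
\psi_1=\log^+(|f|/\delta)+|z|^2-2,\qquad\psi_2=\max\{\psi_1,0\},\qquad h=\psi_2-\psi_1 .
$$
The functions $\psi_i$ are psh and bounded by $C|\log\delta|$. Moreover $0\le h\le2$, and $h\ge1$ on $T$. On the support of $h$ we have $|z|\le\sqrt2$ and $|f|\le e^2\delta$.

Let $I_k=\int hH_k(u)$. The Laplacian of $\log(|f|^2+\delta^2)$ is nonnegative, has mass at most $C|\log\delta|$ in $B_{3/2}$, and is at least $c\delta^{-2}$ on the support of $h$. Hence $I_0\le C\delta$.

For $1\le k\le m$, the form $S=(dd^cu)^{k-1}\wedge\beta^{n-k}$ is closed and positive. For $0<s\le1/4$ we have $dd^c\hat u_s\le Cs^{-2}\beta$ and $|u-\hat u_s|\le Cs^\gamma$. Using \eqref{cln} for $dd^c\psi_i\wedge S$, we obtain
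$$
I_k=\int h\,dd^c\hat u_s\wedge S+\int(u-\hat u_s)\,dd^ch\wedge S\le Cs^{-2}I_{k-1}+Cs^\gamma|\log\delta| .
$$
If $I_{k-1}\le C\delta^b$, the choice $s=\delta^{b/3}/4$ gives $I_k\le C\delta^{b\gamma/4}$. After $m$ steps this proves \eqref{unit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We check the hypotheses of Theorem~\ref{main}(a). Case (c) follows from Proposition~\ref{necessity} with $m=n$.

For the other two cases let $K=\operatorname{supp}\mu$, and let $T=\{z\in B(a,r):|f|<\delta\}$ be a tube. Given a small $c'>0$, cover $K\cap B(a,r)$ by a bounded number of balls $B'$ of radius $c'\min\{r,1\}$ centered in this set. By the Cauchy estimates, $\nabla f$ varies by at most $Cc'$ in $2B'$.

(a) By genericity and compactness, $df$ has norm at least $c>0$ on $T_xM$ for $x\in K\cap B(a,r)$. If $c'$ is small, $M\cap B'$ is contained in a graph of small slope over a ball in the tangent space at the center of $B'$. In these graph coordinates, some fixed directional derivative of $\operatorname{Re}(e^{i\vartheta}f)$ is at least $c/2$, for a suitable $\vartheta\in\bR$. Fubini's theorem gives $\vol_M(T\cap K)\le C\delta$. By H\"older's inequality,
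$$
\mu(T)\le C\delta^{1-1/p},\qquad\mu(B(a,r))\le Cr^{(2n-k)(1-1/p)} .
$$
The last exponent exceeds $2n-2m$ exactly when $p>\frac{2n-k}{2m-k}$.

For sharpness we use Theorem~\ref{main}(b). If $k\ge2m$, then $\dim M\le2n-2m$, so no nonzero measure on $M$ satisfies \eqref{B}. If $k<2m$, take $g=|z-a|^{k-2m}\,|\log|z-a||^{-1}$ near a point $a\in M$. This function lies in $L^p$ for $p=\frac{2n-k}{2m-k}>1$. However $\mu(B(a,r))\ge cr^{2n-2m}/|\log r|$ for small $r$, so \eqref{B} fails.

(b) Condition \eqref{B} is immediate. If $c'$ is small, then in each $B'$ there are $j$ and $\vartheta$ with $\operatorname{Re}(e^{i\vartheta}\partial f/\partial z_j)\ge1/(2\sqrt n)$. Hence every line parallel to the $z_j$-axis meets $T\cap B'$ in a set of diameter at most $C\delta$. By Fubini's theorem $\mu(T\cap B')\le C\delta^{s_j}$, which proves \eqref{T}.
\end{proof}

\end{document}
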